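\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\E}{({\cal E})}
\newcommand{\Li}{{\rm Li}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{A short proof of Pirio's theorem on abelian functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract:} Pirio showed that the measurable solutions of $F_1(U_1)+\dots+F_N(U_N)=0$, for rational $U_i(x,y)$ in general position, are analytic, satisfy linear differential equations and extend to multivalued functions. We deduce all three facts from one first order system, obtained by inverting a Vandermonde matrix. The differential equations we find have polynomial coefficients. An example shows that the original domain of continuation must be corrected when $U_i$ is composite, and we treat that case too. We end with short proofs of his two results on the Spence-Kummer equation.
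\end{quote}

\section{Introduction and notations}

\subsection{Introduction}

Given $N\geq3$ functions $U_i\in\R(x,y)$, we consider the abelian functional equation
$$F_1(U_1(x,y))+\dots+F_N(U_N(x,y))=0.\eqno\E$$
Cauchy's equation for the logarithm is of this kind. So are, up to elementary terms, the five-term equation of the dilogarithm and the Spence-Kummer equation of the trilogarithm \cite{Le}. Abel \cite{Ab} attacked such equations by eliminating the unknowns one at a time, and Blaschke's school studied their solutions as the abelian relations of a web \cite{BB}.

The general result about $\E$ is Theorem A of Pirio's paper \cite{P1}, which combines its Proposition 1 and Theorem 1. (Our references and comments concern the preprint of December 2002.) We prove it in the following form. Here $\Sigma$ is the singular locus of the web and $X=\PP^2\setminus\Sigma$; see 1.2.

\medskip\noindent{\bf Theorem A.} {\em Let $\omega\in\R^2\cap X$. There are non-zero linear differential operators $L_1,\dots,L_N$ with polynomial coefficients, explicitly computable from the $U_i$, with the following property. If measurable germs $F_i$ at $U_i(\omega)$ satisfy $\E$ near $\omega$, then for each $i$:
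\begin{itemize}
\item[(a)] $F_i$ is analytic.
\item[(b)] $L_iF_i=0$.
\item[(c)] If $U_i$ is non-composite, $F_i$ continues analytically along every path in $X_i=U_i(X)$. In general, if $U_i=\varphi_i\circ u_i$ with $u_i$ non-composite, then $F_i\circ\varphi_i$ continues along every path in $u_i(X)$.
\item[(d)] In all cases, $F_i$ is a branch of a multivalued holomorphic function on the complement in $\PP^1$ of a finite subset of $U_i(\Sigma)$.
\end{itemize}}

In \cite{P1} the coefficients of $L_i$ are only shown to be algebraic. On the other hand, continuation in $X_i$ is asserted there for composite $U_i$ as well. That assertion is false, as we show in 2.1, and (c) is its corrected form. Part (d) is the continuation statement of Theorem 1 of \cite{P1}.

The known proofs use a different tool for each conclusion. In \cite{P1}, analyticity comes from a regularity theorem of J\'arai (see \cite{Ja}) followed by the analyticity of solutions of elliptic systems. The differential equation comes from Abel's elimination, with an induction that keeps the coefficients algebraic. The continuation comes from a study of the leaves along the boundary of a growing ball.

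Later work recast the last two points. The abelian relations form a local system off $\Sigma$, described by the connection of Pantazi and H\'enaut (\cite{He}, \cite[\S6.3]{PP}). Fazoli and Pereira \cite[\S3]{FP} construct rational differential equations for the components, for more general webs, from transverse jets and flat partial connections. For a fibration they also descend to the base curve. Analyticity and the local system are treated for analytic webs in the thesis \cite{P2}, which we know through its use in \cite{Gy} and \cite{Pe}. A continuation statement in any dimension is given in \cite{P3}.

Our proof starts from the Vandermonde determinant which underlies Bol's bound on the rank, and which also underlies \cite{He} and \cite{FP}. The simplification is to use the resulting system just as it comes. We never determine which initial values give solutions, so we need no bundle of formal solutions and no compatibility condition. Restricting the system to segments gives analyticity and continuation at once. A dimension count over $\R(U_i,U_j)$ gives $L_i$. The preliminary passage from measurable to smooth uses two old devices, a measure argument in the manner of Steinhaus and smoothing by integration as in Kac \cite{Ka}.

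Part 2 is the whole proof of Theorem A. Beyond elementary analysis and algebra it uses only Bertini's theorem, for (c) and (d). Part 3 is a supplement, in which we recover two further results of \cite{P1} without its table of 28 solutions.

\medskip\noindent{\bf Theorem B.} {\em The 9-web of the Spence-Kummer equation has maximal rank and is not linearizable.}

\medskip\noindent{\bf Theorem D.} {\em The only measurable function on $]-\infty,1[$ which is differentiable at $0$ and satisfies the Spence-Kummer equation is $\Li_3$.}

\medskip\noindent We keep the lettering of \cite{P1}. Its Theorem C, on configurations of points, is not considered here.

\subsection{Notations}

We view the $U_i$ as rational maps from $\PP^2$ to $\PP^1$. The Zariski open set $X$ consists of the points where all of them are defined and $dU_i\wedge dU_j\neq0$ for all $i\neq j$. Its complement $\Sigma$ is the set given by the formula in \cite[\S1.2]{P1}. By $U_i(\Sigma)$ we mean the image of the points of $\Sigma$ where $U_i$ is defined.

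We put $\omega_i=U_i(\omega)$. In local arguments we assume the $U_i$ finite, since replacing $U_i$ by $1/U_i$ affects none of the conclusions. The $F_i$ may be complex valued, so holomorphic solutions are included. A path of continuation always starts at the base point of the germ.

A {\em relation} on an open subset of $X$ is a tuple of holomorphic functions $(h_1,\dots,h_N)$ with
\begin{equation}\label{rel}
h_1+\dots+h_N=0,\qquad dh_i\wedge dU_i=0\quad(1\le i\le N).
\end{equation}
Locally this means that $h_i=F_i(U_i)$ for a holomorphic solution of $\E$.

A non-constant $U\in\C(x,y)$ is {\em composite} if $U=\varphi\circ u$ with $u\in\C(x,y)$ and $\varphi\in\C(t)$ of degree at least 2. Taking $\deg\varphi$ maximal, we can write any such $U$ as $\varphi\circ u$ with $u$ non-composite. The functions $U$ and $u$ have the same points of indeterminacy and define the same foliation. We use Bertini's theorem in this form (see \cite{Bod}): {\em all but finitely many level curves of a non-composite function are irreducible.}

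\section{The solutions of $\E$: proof of Theorem A}

\subsection{A preliminary example}

Take $(U_1,U_2,U_3)=(x^3-3x,\ y,\ x+y)$ and $\omega=(0,0)$. Let $F_1$ be the inverse of $x^3-3x$ near $0$, and let $F_2(t)=t$, $F_3(t)=-t$. This solves $\E$. We have $X\cap\C^2=\{x\ne\pm1\}$. The critical values $\pm2$ of $x^3-3x$ are also taken at $x=\pm2$, so $X_1\supset\C$. But as $t$ runs from $0$ to $2$, $F_1(t)$ tends to $-1$ and $F_1'=1/(3F_1^2-3)$ is unbounded. Hence $F_1$ does not continue along $[0,2]\subset X_1$. For $N>3$, add the functions $x+2y,\ x+3y,\dots$ with zero components.

The step that fails in \cite{P1} is the lifting of paths through the submersion $U_1$. Our proof of (c) does not lift paths to $X$.

\subsection{Analyticity and local extension}

\begin{lemma}\label{smooth}
A measurable solution of $\E$ at $\omega\in\R^2\cap X$ is $C^\infty$.
\end{lemma}

\pf Take real coordinates $(t,s)$ near $\omega$ with $t=U_1$. On a small compact rectangle $I\times J$ around $\omega$, the equation holds and $|\partial_sU_j|\geq\delta>0$ for $j\geq2$. For $M$ large, the sets
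$$E_j=\{v\in U_j(I\times J):\ |F_j(v)|>M\},\qquad j\geq 2,$$
have total measure less than $\delta|J|$. So for each $t\in I$, the $s\in J$ such that $U_j(t,s)\in E_j$ for some $j$ form a set of measure less than $|J|$. Evaluating $\E$ at any other $s$ gives $|F_1(t)|\leq(N-1)M$. By symmetry each $F_j$ is bounded near $\omega_j$, and we shrink the rectangle accordingly.

Let $\chi$ be smooth, of integral 1, with support in the interior of $J$. Multiply $\E$ by $\chi(s)$, integrate in $s$, and substitute $v=U_j(t,s)$ in the $j$-th term:
$$F_1(t)=-\sum_{j\geq2}\int F_j(v)\,\kappa_j(t,v)\,dv,\qquad \kappa_j\big(t,U_j(t,s)\big)=\frac{\chi(s)}{|\partial_sU_j(t,s)|}.$$
Extended by zero, the kernels $\kappa_j$ are smooth and vanish for $v$ outside a fixed compact set. We may therefore differentiate under the integral any number of times. The same applies to each $F_i$. \fin

Now let $\Omega\subset X$ be an open set which is convex in some holomorphic coordinates $(x,y)$, and on which the $U_i$ are finite. By a {\em local solution} at $p\in\Omega$ we mean a holomorphic germ of solution of $\E$. When $p\in\R^2$ and $(x,y)$ are the standard coordinates, we also allow a smooth germ in the real variables. To a local solution we attach the column vector
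$$Y=\big(F_i^{(k)}(U_i)\big)_{1\leq i\leq N,\ 0\leq k\leq N-2}.$$

\begin{lemma}\label{system}
There are holomorphic matrices $A,B$ on $\Omega$ such that every local solution satisfies
$$\partial_xY=AY,\qquad\partial_yY=BY.$$
In the standard coordinates their entries lie in $\R(x,y)$.
\end{lemma}

\pf Apply $\partial_x^a\partial_y^{N-1-a}$ to $\E$, for $a=0,\dots,N-1$. By the chain rule, each of the $N$ sums
$$\sum_{i=1}^N(\partial_xU_i)^a(\partial_yU_i)^{N-1-a}\,F_i^{(N-1)}(U_i)$$
is a linear combination of the entries of $Y$, with coefficients polynomial in the derivatives of the $U_i$. As equations for the $N$ quantities $F_i^{(N-1)}(U_i)$, these have the Vandermonde determinant
$$\pm\prod_{i<j}(\partial_xU_i\,\partial_yU_j-\partial_yU_i\,\partial_xU_j),$$
which vanishes nowhere on $\Omega$. Cramer's rule therefore expresses each $F_i^{(N-1)}(U_i)$ in terms of $Y$. The lemma follows from $d\big(F_i^{(k)}(U_i)\big)=F_i^{(k+1)}(U_i)\,dU_i$. \fin

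\begin{prop}\label{ext}
For every local solution at $p\in\Omega$, the germs $F_i(U_i)$ extend to a relation on all of $\Omega$.
\end{prop}

\pf For $z=(z_1,z_2)$ with $p+z\in\Omega$, solve the linear ordinary differential equation
$$\eta'(\tau)=\big(z_1A(p+\tau z)+z_2B(p+\tau z)\big)\,\eta(\tau),\qquad\eta(0)=Y(p),\qquad0\leq\tau\leq1,$$
and put $\widehat Y(p+z)=\eta(1)$. The Picard iterates are holomorphic in $z$ and converge locally uniformly, so $\widehat Y$ is holomorphic on $\Omega$.

For $z$ small (and real, in the smooth case), $Y(p+\tau z)$ solves the same initial value problem by Lemma \ref{system}. Thus $\widehat Y$ extends $Y$. Its entries $h_i$ of index $(i,0)$ satisfy (\ref{rel}) on a non-empty open subset of $\C^2$ or of $\R^2$. By the identity theorem they satisfy it on $\Omega$. \fin

Apply Lemma \ref{smooth}, then Proposition \ref{ext} on a small ball around $\omega$. Near $\omega$ we get $h_i=\widehat F_i(U_i)$ with $\widehat F_i$ holomorphic. Since $U_i$ is a real submersion, $F_i=\widehat F_i$ on a real neighbourhood of $\omega_i$. This proves (a).

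\subsection{The differential equations of the components}

\noindent{\bf Proof of (b): }Fix $i\neq j$, and suppose for instance that $\partial_xU_i\not\equiv0$. Let $r_0$ be the constant row vector selecting the entry $F_i(U_i)$ of $Y$, and put
$$r_{k+1}=\frac{\partial_xr_k+r_kA}{\partial_xU_i}\ \in\ \R(x,y)^{N(N-1)}.$$
By Lemma \ref{system}, $F_i^{(k)}(U_i)=r_kY$ as meromorphic germs, for every solution and every $k$.

The functions $U_i,U_j$ are algebraically independent, so $\R(x,y)$ has finite degree $d$ over $\R(U_i,U_j)$. With $m=dN(N-1)$, the rows $r_0,\dots,r_m$ are therefore linearly dependent over $\R(U_i,U_j)$. Clearing denominators gives polynomials $P_k(t,s)$, not all zero, with $\sum_kP_k(U_i,U_j)\,r_k=0$. Multiply by $Y$. As $(U_i,U_j)$ are local coordinates, we obtain
$$\sum_{k=0}^mP_k(t,s)\,F_i^{(k)}(t)=0\qquad\text{for $(t,s)$ near $(\omega_i,\omega_j)$.}$$
Expand the operator $\sum_kP_k(t,s)\,\partial_t^k$ in powers of $s$. Any non-zero coefficient can be taken as $L_i$. \fin

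\subsection{Analytic continuation of the components}

\noindent{\bf Proof of (c): }Fix $i$ and write $U_i=\varphi\circ u$ with $u$ non-composite, taking $u=U_i$ if $U_i$ is non-composite. By the chain rule, $u$ is a submersion on $X$ and $\varphi$ has no critical point in $u(X)$.

For $p\in X$, let $V_p$ be the space of germs $f$ at $u(p)$ such that $f(u)$ is the $i$-th component of a germ of relation at $p$. Thus $F_i\circ\varphi\in V_\omega$. Call {\em box} a coordinate bidisc $Q=\Delta\times\Delta'\subset X$, with first coordinate $u$, to which Proposition \ref{ext} applies. Boxes cover $X$. The $i$-th components of the relations on $Q$ depend on $u$ alone, so they form a space $V(Q)$ of holomorphic functions on $\Delta$. By Proposition \ref{ext},
\begin{equation}\label{box}
V_p=\{\text{germs at $u(p)$ of the elements of $V(Q)$}\}\qquad\text{for all }p\in Q.
\end{equation}

We claim that $V_p$ depends only on $u(p)$. By (\ref{box}) it is locally constant along the fibres of $u:X\to u(X)$, hence constant on each connected fibre. By Bertini's theorem, all but finitely many fibres are irreducible curves minus finitely many points, and so are connected. Now let $u(p)=u(p')$, and take boxes $Q\ni p$ and $Q'\ni p'$ over the same disc $\Delta$. Some $t\in\Delta$ has a connected fibre, so $V(Q)$ and $V(Q')$ have the same germs at $t$. By the identity theorem $V(Q)=V(Q')$, and hence $V_p=V_{p'}$.

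We may thus write $V_t$ for $t\in u(X)$. By (\ref{box}), $u(X)$ is covered by discs $\Delta$ such that, for $t\in\Delta$, every element of $V_t$ extends to $\Delta$ and has its germ at each $t'\in\Delta$ in $V_{t'}$. A path in $u(X)$ splits into finitely many arcs, each inside such a disc. We continue $F_i\circ\varphi$ along them in turn. \fin

\noindent{\bf Proof of (d): }If $s\notin u(X)$, the curve $\{u=s\}$ lies in $\Sigma$. Hence $R=\varphi\big(\PP^1\setminus u(X)\big)$ is a finite subset of $U_i(\Sigma)$. The preimage of $\PP^1\setminus R$ under $\varphi$ lies in $u(X)$, so $\varphi$ is a finite unramified covering over $\PP^1\setminus R$. Paths in $\PP^1\setminus R$ therefore lift to $u(X)$, and by (c) the germ $F_i=(F_i\circ\varphi)\circ\varphi^{-1}$ continues along them. (If $\omega_i\in R$, start from a nearby point.) \fin

This completes the proof of Theorem A.

\medskip\noindent{\bf Remark:} The proof of (a) does not use rationality. It applies to any real analytic $U_i$ with pairwise independent differentials.

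\section{Two results on the Spence-Kummer equation}

With $v=(1-y)/(1-x)$, put
\begin{align*}
{\cal K}(F)={}&2\big[F(x)+F(y)+F(v)+F(xv/y)+F(-xv)+F(-v/y)\big]\\
&-F(x/y)-F(xy)-F(xv^2/y).
\end{align*}
The Spence-Kummer equation, which $\Li_3$ is classically known to satisfy \cite{Le}, is
$${\cal K}(F)=2\zeta(3)-\log^2y\,\log v+\tfrac{\pi^2}3\log y+\tfrac13\log^3y,\qquad0<x<y<1.$$

\subsection{The rank of the Spence-Kummer web}

The rank of a web is the dimension of its space of solutions modulo constants. We use three classical facts.
\begin{itemize}
\item The rank of an $N$-web is at most $(N-1)(N-2)/2$, which is 28 here \cite{BB}.
\item Bol's web $(x,y,x/y,v,xv/y)$ is not linearizable \cite{Bol}.
\item The iterated integrals of the words in $dt/t$ and $dt/(1-t)$, the empty word included, are linearly independent over $\C(t)$ \cite{DDMS}.
\end{itemize}
Counting relations as tensors is a method of G. Robert, who found Theorem B independently. Pereira \cite{Pe} developed it and studied this web through the seven lines used below. We only arrange the count symmetrically, so that it can be done by hand.

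\medskip\noindent{\bf Proof of Theorem B: }The web contains Bol's web, so it suffices to find 28 independent solutions. Put
$$(z_1,z_2,z_3,z_4)=\Big(\frac1{1-x},\frac{-x}{1-x},\frac{-1}{1-y},\frac y{1-y}\Big),\qquad z_1+z_2+z_3+z_4=0,$$
and let $\{i,j,k,l\}=\{1,2,3,4\}$. Up to inversion, the nine arguments in ${\cal K}$ are the six functions $p_{ij}=-z_i/z_j$ and the three functions $q_{ij|kl}=z_iz_j/(z_kz_l)$. We have
$$1-p_{ij}=\frac{z_i+z_j}{z_j},\qquad1-q_{ij|kl}=\frac{(z_i+z_k)(z_i+z_l)}{z_kz_l}.$$
The forms $e_i=d\log z_i$ and $f_{ij}=d\log(z_i+z_j)=f_{kl}$ span a space $H$ of dimension at most 6, because $f_{12}=0$. For each of the nine functions $U$, the forms $\alpha_U=d\log U$ and $\beta_U=d\log(1-U)$ span a plane $H_U\subset H$. Iterated integration from a generic base point turns each element of the kernel of $\bigoplus_UH_U^{\otimes n}\to H^{\otimes n}$ into a solution.

For $n=1$ the kernel has dimension at least $18-6=12$. For $n=2$ the symmetric tensors contribute at least $27-21=6$. Next put $\theta_U=\alpha_U\wedge\beta_U\in\Lambda^2H$. For $U=p_{ij}$ this is $\theta_{ij}=(e_i-e_j)\wedge f_{ij}-e_i\wedge e_j$, and for $U=q_{ij|kl}$ it is
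$$(e_i+e_j-e_k-e_l)\wedge(f_{ik}+f_{il})-(e_i+e_j)\wedge(e_k+e_l)=\theta_{ik}+\theta_{il}+\theta_{jk}+\theta_{jl}.$$
This gives 3 antisymmetric elements of the kernel. Since $q_{ij|kl}\,q_{il|kj}=p_{ik}^2$, it also gives
$$\sum_q\alpha_q\otimes\theta_q=2\sum_p\alpha_p\otimes\theta_p,$$
and the same identity for the tensors $\theta_U\otimes\alpha_U$. These are 2 independent elements for $n=3$.

There are 4 rational solutions, $\sum_{i\neq j}p_{ij}=1$ for each $j$. Finally let $w^2=z_1z_2z_3z_4$. The functions $(a,b,c)=(z_1z_2,z_1z_3,z_1z_4)/w$ are square roots of the three $q$'s, and $a+b+c+abc=0$. Hence
$$\log\frac{1+a}{1-a}+\log\frac{1+b}{1-b}+\log\frac{1+c}{1-c}\quad\text{is constant.}$$

The first $12+6+3+2+4=27$ solutions are independent modulo constants by the third fact above, and their components have unipotent monodromy at $t=0$. The last one is not in their span, since the derivative $1/\big(\sqrt t\,(1-t)\big)$ of its components changes sign around $0$. \fin

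\subsection{The characterization of the trilogarithm}

\noindent{\bf Proof of Theorem D: }Put $G=F-\Li_3$, so that ${\cal K}(G)=0$. We show that $G=0$.

{\em Smoothness.} Only finitely many level curves of $x$ or of $-v/y$ have a component in $\Sigma$. By Lemma \ref{smooth}, $G$ is smooth outside a finite set. Along each curve $x=t$ with $0<t<1$, or $-v/y=t$ with $t<0$, the other eight arguments are non-constant. The equation near a generic point of that curve then shows that $G$ is smooth at $t$. Put $g(t)=tG'(t)$.

{\em The limit $x\to0$.} Write ${\cal K}(G)=2T+\Lambda(G)$, where $T=G(y)+G(v)+G(-v/y)$ is smooth across $x=0$, and $\Lambda$ collects the six terms whose arguments vanish at $x=0$. We have $\Lambda(1)=3$ and $\Lambda({\rm id})=-x^3v^2/y$. Differentiability at $0$ thus gives $2T=-3G(0)+o(x)$ for each fixed $y$. So $\partial_xT=\partial_yT=0$ on $x=0$, which amounts to
\begin{equation}\label{sym}
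g(y)=-g(1-y)=g(1-1/y),\qquad0<y<1.
\end{equation}

{\em A bound on $G'$.} Put $G_0=G-G(0)$, so that $G_0(t)=O(t)$ and $\Lambda(G_0)=-2T-3G(0)$. Apart from $x$, the arguments in $\Lambda$ have the form $x\lambda(x,y)$ with $\partial_y\lambda\neq0$. Averaging over $y\in\,]\frac13,\frac23[$ as in Lemma \ref{smooth} gives, for small $x>0$,
$$G_0(x)=S(x)+\frac1x\int G_0(w)\,\kappa(x,w/x)\,dw.$$
Here $S$ and $\kappa$ are smooth across $x=0$, and $\kappa$ vanishes when its second variable lies outside a fixed compact set. Differentiating, we get $G'(x)=O(1)$ as $x\to0^+$. By (\ref{sym}), $G'$ is bounded on $]0,1[$, so $G$ has a limit at $1$.

{\em The limit $y\to x$.} This limit shows that $4G(x)+2G(-x)+2G(-1/x)-G(x^2)$ is constant. By (\ref{sym}), $g(-1/x)=g\big(x/(1+x)\big)=-g(-x)$. Differentiation therefore gives
$$g(x)-g\Big(\frac x{1+x}\Big)=\frac12\,g(x^2).$$
Let $M$ be the supremum of $|G'|$ on $]0,\frac12]$, and take $x$ in this interval. Summing the last identity over the points $x_n=x/(1+nx)$, $n\geq0$, we find
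$$|g(x)|\leq\frac M2\sum_{n\geq0}x_n^2\leq\frac M2(x^2+x)\leq\frac34Mx.$$
So $M=0$, and $g=0$ everywhere by (\ref{sym}). Being continuous at $0$, $G$ is constant. As ${\cal K}(1)=9$, it is zero. \fin

\end{document}
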